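# Upper Bounds on the Condensate of Bose Gases with Arbitrarily Strong Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact ground state of a uniform three-dimensional Bose gas is studied at strong interactions in the thermodynamic limit. For hard spheres, with or without a short-range tail, the condensate fraction is proved to be at most $C\varepsilon^6|\ln\varepsilon|^7$, where $\varepsilon$ is the relative distance from close packing. The anomalous average also vanishes in this limit. For a class of penetrable potentials of strength $\lambda$, the condensate fraction at density $\rho$ is at most $Ce^{-c\sqrt{\lambda/\rho}}$. Neither a mean-field approximation nor crystallization is assumed.

## 1 Introduction

The ground state of a uniform Bose gas is well understood when the gas parameter $\gamma=\rho^{1/3}a_s$ is small (see the book [1]). The Lee-Huang-Yang energy has been proved [2,3], and recent preprints [4] establish condensation and the Bogolubov depletion for dilute hard spheres. At large $\gamma$, one relies on simulations [5,6] and on approximate theories. Yukalov and Yukalova [7] constructed a gapless self-consistent Hartree-Fock-Bogolubov theory for all $\gamma$ and compared it with hard spheres [7,8]. Its condensate fraction and anomalous fraction are positive for every $\gamma>0$ and decay as

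$$
n_0\simeq\frac{\pi}{64}\,\gamma^{-3},\qquad \sigma\simeq\frac{(9\pi)^{1/3}}{4}\,\gamma^{-1}\qquad(\gamma\to\infty).\tag{1}
$$

Much less is known about the exact ground state. Penrose and Onsager [9] related the condensate of hard spheres to the room available for an extra atom, and argued that a perfect crystal has no condensate. Prokof'ev and Svistunov [10] argued that a superfluid crystal must contain vacancies or interstitials. Rigorous upper bounds exist for lattice gases [11,12]. In the continuum, crystallization has not been proved, so defects cannot be assumed absent. We know of no published rigorous rate for the loss of the condensate in a strongly interacting three-dimensional continuum gas.

This paper gives two such rates. The first concerns atoms with a hard core of diameter $a$, whose density cannot exceed $\rho_{cp}=\sqrt2/a^3$. Put $\varepsilon=1-\rho/\rho_{cp}$, which for pure hard spheres equals $1-\gamma^3/\sqrt2$. We prove

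$$
n_0\le\varepsilon\quad(0<\varepsilon<1),\qquad\qquad n_0\le C\varepsilon^6|\ln\varepsilon|^7\quad(0<\varepsilon\le1/2).\tag{2}
$$

The linear bound is an elementary continuum version of Tóth's inequality [11]. The sixth-power bound is the main result, and it comes with a bound on the anomalous average. Both hold in states with broken gauge symmetry as well.

The second concerns penetrable potentials $\lambda w$, specified in Sec. 5, for which $\gamma\to\infty$ as $\lambda\to\infty$. We prove

$$
n_0\le C\exp\left(-c\sqrt{\lambda/\rho}\right)\tag{3}
$$

for all couplings and all densities $\rho\ge\rho_*$, where $\rho_*>0$ is arbitrary. At fixed density this decays faster than any power of $\gamma$.

Throughout, $\hbar=2m=1$.

## 2 Ground-State Ensemble for Hard-Core Systems

Let the atoms move on a cubic torus $\Lambda$ of side $L$ and volume $V=L^3$, and set $a=1$. Besides the core, we allow any even, compactly supported, Lipschitz pair potential $W$, and write $U=\sum_{i<j}W(x_i-x_j)$. The Hamiltonian $H=-\sum_j\Delta_j+U$ is defined by its quadratic form on the $H^1$ functions that vanish when two centres are closer than 1.

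In Secs. 2–4, the positive constants $C,c$ depend only on $W$ and may change from line to line. We often use that a region of bounded size holds a bounded number of atoms, so that $N\le CV$.

We take from Refs. [13] the standard facts on the thermodynamic limit. The pressure

$$
P(\mu)=-\lim_{L\to\infty}V^{-1}\inf\langle H-\mu N\rangle
$$

exists. It is the Legendre transform of the limiting canonical ground-state energy density, which is a convex function of $\rho$.

A *ground-state family* is any sequence of pure or mixed states on the Fock space, with $L\to\infty$, such that

$$
\langle H-\mu N\rangle=-PV+o(V),\qquad \langle N\rangle/V\to\rho .\tag{4}
$$

Canonical ground states at any density $\rho<\sqrt2$ form such a family, with $\mu$ a slope of the energy density. So do ground states in which the gauge symmetry is broken by a source that is switched off as $L\to\infty$. We define

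$$
\rho_0=\limsup_{L\to\infty}\ \max_k\frac{\langle a_k^\dagger a_k\rangle}{V},\qquad n_0=\frac{\rho_0}{\rho}.
$$

It is enough to work with the distribution of the positions. Let $\Gamma(X,X')$ be the kernel of the state. Let $p=(p_N)$ be its diagonal, a probability distribution on configurations $X=(x_1,\dots,x_N)$, and put $\Psi_N=\sqrt{p_N}$. Positivity of the state gives

$$
|\Gamma(X,X')|\le\Psi(X)\Psi(X').\tag{5}
$$

By the Cauchy-Schwarz inequality, the kinetic energy of the state is at least

$$
T[p]=\sum_N\int|\nabla\Psi_N|^2\,dX .
$$

The functional $T$ is convex and homogeneous of degree one. Hence it does not increase when distributions are merged or labels are symmetrized. Every distribution that respects the cores therefore defines a Bose trial state, whose grand energy is at most

$$
G[p]=T[p]+\langle U-\mu N\rangle_p .
$$

It follows that the distributions of a ground-state family satisfy $G[p]=-PV+o(V)$.

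We shall also need trial distributions that slightly violate the cores. Let $\tilde p$ be supported on configurations with mutual distances at least $1-s$, where $0\le s\le1/2$. Dilation by $(1-s)^{-1}$ restores the cores. It does not increase $T$, and it changes $U$ by at most $CsV$. Thus

$$
G[\tilde p]\ge-PV(1-s)^{-3}-CsV-o(V).
$$

Since $0\le P\le C\mu_*$, with $\mu_*=\max\{\mu,1\}$, we obtain

$$
G[p]-G[\tilde p]\le C\mu_*sV+o(V).\tag{6}
$$

All terms $o(V)$ are taken with the other parameters fixed. For a function $F$ of the configuration, we write $\overline F=\limsup\langle F\rangle/V$.

## 3 Holes and Contacts in the Hard-Core Gas

Define the *clearance* of a point $y$ and the *free region* by

$$
\tau(y,X)=\min_j|y-x_j|-1,\qquad \mathcal F(X)=\{y:\ \tau(y,X)>0\}.
$$

The *gap* of an atom is its clearance with respect to the other atoms. Let $N_r(X)$ be the number of atoms with gap at most $r$.

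We first show that small gaps are rare. Every ground-state family satisfies

$$
\overline{N_r}\le C\left(\mu_*br^3+e^{-2b}\right)\qquad(b\ge1,\ \ 0<br\le1/32).\tag{7}
$$

To prove this, put $s=16br$ and displace the atoms independently, $y_j=x_j+\xi_j$. The displacements have the probability density

$$
q(\xi)\propto\sinh^2u,\qquad u=\frac{(s/2-|\xi|)_+}{4r}.
$$

The law $\tilde p$ of the new configuration $Y$ has mutual distances at least $1-s$. Introduce

$$
S_j=\nabla_j\ln p(X),\qquad \tilde S_j=\nabla_j\ln\tilde p(Y),\qquad R_j=\nabla\ln q(\xi_j).
$$

Differentiating the convolution on either factor gives the identities of Stam and Blachman [14],

$$
\tilde S_j=\mathbb E[S_j\,|\,Y]=\mathbb E[R_j\,|\,Y].
$$

We have $4T[p]=\langle\sum_j|S_j|^2\rangle$, and the displacement changes $U$ by at most $CsV$. The first identity and Eq. (6) therefore give

$$
\Big\langle\sum_j|S_j-\tilde S_j|^2\Big\rangle=4T[p]-4T[\tilde p]\le C\mu_*sV+o(V).\tag{8}
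$$

Next, $|R_j|=\coth u/(2r)$. By the second identity, $|\tilde S_j|\le1/(2r)+t_j$, where $t_j$ is the conditional expectation of $|R_j|-1/(2r)$ given $Y$. On the ball $|\xi|\le s/4$, which is one eighth of the support of $q$, we have $u\ge b$. Hence

$$
\langle t_j^2\rangle\le\frac{1}{4r^2}\,\frac{\int_{|\xi|<s/2}e^{-2u}\,d\xi}{\int\sinh^2u\,d\xi}\le\frac{2}{r^2\sinh^2b}.\tag{9}
$$

Let $A_j$ be the event that atom $j$ has gap at most $r$, and fix the other atoms. Their Voronoi cells cut the corresponding region of $x_j$ into radial segments. Each segment has length at most $r\le1$ and starts on a core, where $\Psi$ vanishes. On such a segment, with radial coordinate $t$,

$$
\int\Psi^2t^2\,dt\le2r^2\int|\partial_t\Psi|^2t^2\,dt .
$$

Together with $|S_j|\le|S_j-\tilde S_j|+t_j+1/(2r)$, this yields

$$
\Pr(A_j)\le\frac{r^2}{2}\left\langle|S_j|^2\,1_{A_j}\right\rangle\le\frac{3r^2}{2}\left\langle|S_j-\tilde S_j|^2+t_j^2\right\rangle+\frac38\Pr(A_j).
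$$

We move the last term to the left and sum over $j$. Equations (8) and (9) then give Eq. (7).

We now turn to the holes. Let $\mu$ be large, and set

$$
\delta=12\,\mu^{-1/2}\ln\mu .
$$

Tile $\Lambda$ by equal cubes $Q$ of side between 1 and 2, with their number along an edge divisible by four. Call a cube *open* if it meets $\mathcal F(X)$. Call it *wide* if some point within distance 3 of it has clearance greater than $\delta$. The numbers of such cubes satisfy

$$
\overline{N_{\rm open}}\le C\delta,\qquad \overline{N_{\rm wide}}\le C\mu^{-4}.\tag{10}
$$

Both bounds come from one trial state. Let $Q^+$ be the cube concentric with $Q$ and three times as large. For $0\le s\le\delta$, define

$$
d_Q(y,X)=\min\{\tau(y,X)+s,\ {\rm dist}(y,\Lambda\setminus Q^+)\},
$$

$$
\varphi_Q=\mu^{-2}\sinh\left(\tfrac12\sqrt\mu\,(d_Q)_+\right),\qquad Z_Q(X)=\int\varphi_Q^2\,dy .
$$

The gradient with respect to $(y,X)$ obeys $|\nabla d_Q|^2\le2$ almost everywhere, so that

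$$
\int|\nabla\varphi_Q|^2\,dy\le\frac\mu2\left(Z_Q+C\mu^{-4}\right).\tag{11}
$$

Divide the cubes into 64 classes such that the sets $Q^+$ of one class are at distance at least 1 from each other. Choose one class. Given $X$, add at most one atom for each of its cubes, independently, with the probability density $\varphi_Q^2/(1+Z_Q)$. The resulting distribution $\tilde p$ has mutual distances at least $1-s$.

Before symmetrization, the new amplitude is $\Psi(X)$ times the tensor product of the unit vectors $(1,\varphi_Q)/\sqrt{1+Z_Q}$. A real unit vector is orthogonal to its derivative, so the kinetic energy contains no cross terms. Moreover, $|\partial(v/|v|)|\le|\partial v|/|v|$. Each added atom changes $U$ by at most $C$. Using Eq. (11), we find for large $\mu$

$$
G[\tilde p]-G[p]\le\sum_Q\left\langle\frac{\int|\nabla\varphi_Q|^2dy-(\mu-C)Z_Q}{1+Z_Q}\right\rangle\le-\frac\mu4\sum_Q\left\langle\frac{Z_Q}{1+Z_Q}\right\rangle+C\mu^{-3}V .
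$$

Comparing with Eq. (6) and adding the 64 classes gives

$$
\sum_Q\left\langle\frac{Z_Q}{1+Z_Q}\right\rangle\le C(s+\mu^{-4})V+o(V).\tag{12}
$$

Suppose that $Q$ contains a point with $\tau\ge\delta-s$. Then $d_Q\ge\delta/2$ on a ball of radius $\delta/2$, and

$$
Z_Q\ge\frac\pi6\,\delta^3\mu^{-4}\sinh^2(3\ln\mu)\ge1 .
$$

By Eq. (12), such cubes have density at most $C(s+\mu^{-4})$. The choices $s=\delta$ and $s=0$ give the two bounds (10).

The last ingredient is geometric:

$$
|\mathcal F(X)\cap Q|\le C\delta^2\qquad\text{if $Q$ is not wide.}\tag{13}
$$

Indeed, let $y\in\mathcal F(X)\cap Q$, and let $x_i$ be the nearest atom. The Voronoi cell of $x_i$ lies in the ball of radius $1+\delta$ about $x_i$. Otherwise, by convexity, it would contain a point of clearance greater than $\delta$ within distance 3 of $Q$. The cell is thus a polytope with a bounded number of vertices $v_k$.

Write $y=\sum_k\alpha_kv_k$ as a convex combination. Then

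$$
\sum_k\alpha_k|v_k-y|^2=\sum_k\alpha_k|v_k-x_i|^2-|y-x_i|^2\le(1+\delta)^2-1\le3\delta .
$$

So $y$ lies within $\sqrt{3\delta}$ of a vertex, and also in the shell $1<|y-x_i|\le1+\delta$. These two conditions define a set of volume at most $C\delta^2$. Only boundedly many atoms $x_i$ occur, which proves Eq. (13).

## 4 System Characteristics near Close Packing

By Eq. (5), for every momentum $k$,

$$
\langle a_k^\dagger a_k\rangle\le\frac1V\sum_NN\int dX'\left(\int_{\mathcal F(X')}\Psi_N(x,X')\,dx\right)^2,\tag{14}
$$

where $X'$ consists of $N-1$ atoms.

The linear bound in Eq. (2) follows directly. Take a packing of the torus with $\sqrt2V(1-o(1))$ points and translate it at random. Add to $X'$ those of its points that fall in $\mathcal F(X')$. By the Kepler theorem [15], the result has at most $\sqrt2V$ points. Averaging over the translation gives

$$
\frac{|\mathcal F(X')|}{V}\le1-\frac{N}{\sqrt2V}+o(1).
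$$

We apply the Cauchy-Schwarz inequality in Eq. (14). Since $t(1-t/\sqrt2)$ is concave, the result is $\rho_0\le\rho\varepsilon$.

For the stronger bound, let $\mu$ be large. Equation (7), with $r=2\delta$ and $b=\ln\mu$, shows that every ground-state family at this $\mu$ satisfies

$$
\overline{N_{2\delta}}\le B,\qquad B=C\mu^{-1/2}\ln^4\mu .\tag{15}
$$

This bound on the mean implies a bound in probability,

$$
\Pr(N_\delta>2BV)\to0 .\tag{16}
$$

To see this, let $F=V^{-1}\sum_j\chi({\rm gap}_j)$, where $\chi$ is Lipschitz, equals 1 up to $\delta$, and decreases to 0 at $2\delta$. Each atom affects boundedly many terms, so $|\nabla F|^2=O(1/V)$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$ such that $\chi_1(F)=0$ for $F\le3B/2$ and $\chi_1(F)=1$ for $F\ge2B$.

By the localization formula [17], the averages of $H-\mu N+PV$ in the unnormalized vectors $\chi_1(F)\Psi$ and $\chi_2(F)\Psi$ add up to $o(V)$. Each is at least $-o(V)$, so each is $o(V)$. If Eq. (16) failed, the normalized vectors $\chi_1(F)\Psi$ would, along a subsequence, form a ground-state family with $N_{2\delta}\ge3BV/2$. This contradicts Eq. (15).

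Now split the inner integral in Eq. (14) according to whether $x$ lies in a wide cube of $X'$.

- The part of $\mathcal F(X')$ in wide cubes has volume at most $CN_{\rm wide}(X')$.
- The remainder has volume at most $C\delta^2N_{\rm open}(X')$, by Eq. (13). An atom placed there has gap at most $\delta$.

Adding the atom $x$ changes either count of cubes by a bounded amount. The Cauchy-Schwarz inequality on each part, together with permutation symmetry, gives

$$
\frac{\langle a_k^\dagger a_k\rangle}{V}\le\frac{C}{V^2}\left\langle\delta^2(N_{\rm open}+1)N_\delta+(N_{\rm wide}+1)N\right\rangle .
$$

All these counts are $O(V)$. Equations (10) and (16) then yield $\rho_0\le C(\delta^3B+\mu^{-4})$, that is,

$$
\rho_0\le C\,\frac{\ln^7\mu}{\mu^2}.\tag{17}
$$

No packing theory has been used in deriving Eq. (17).

It remains to relate $\mu$ to the density. We use two inequalities from Hales's proof of the Kepler conjecture [15], rescaled to unit diameter. For a point $u$ of a packing, let

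$$
\mathcal L(u)=\sum_{v\ne u}\frac{(1.26-|v-u|)_+}{0.26}.
$$

The first is the local annulus inequality, $\mathcal L(u)\le12$.

The second follows from the cell cluster inequality (Secs. 6.3–6.4 of the book [15]; see also Ref. [16]). It applies to a saturated packing, meaning one to which no point can be added. Let $v(u)$ be the Voronoi volume of $u$. Then the sum of $m_1-m_2\mathcal L(u)-v(u)$ over the points in a ball of large radius $R$ is at most a constant times $R^2$. Here $m_2\approx0.0254$ and $m_1=12m_2+1/\sqrt2$. For a saturated packing $Y$ of the torus, extended periodically, this becomes

$$
m_2\sum_{u\in Y}\big(12-\mathcal L(u)\big)\le V-\frac{|Y|}{\sqrt2}.\tag{18}
$$

Given a configuration $X$, put $\Delta=\sqrt2V-N$. Adding at most $\Delta$ points extends $X$ to a saturated packing $Y$. For $0<r\le1$, call $u\in Y$ *loose* if the points within distance 1.26 of $u$, including $u$, have mutual distances greater than $1+r$.

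Shrinking this cluster by the factor $1+r$ leaves a packing. It increases each nonzero term of $\mathcal L(u)$ by at least $r/0.26$. Since no term exceeds 1, the annulus inequality gives $\mathcal L(u)(1+r/0.26)\le12$, and hence $12-\mathcal L(u)\ge r$. By Eq. (18), at most $C\Delta/r$ points are loose.

Every other point of $Y$ lies within distance 1.26 of a point with gap at most $r$. Deleting the added points reduces $N_r$ by at most $C\Delta$. Consequently,

$$
N_r(X)\ge cV-C\Delta/r .\tag{19}
$$

We average this, using $\langle\Delta\rangle/V\to\sqrt2\,\varepsilon$, and take $r$ to be a large fixed multiple of $\varepsilon$. Then $\overline{N_r}\ge c/2$. Comparison with Eq. (7), at a large fixed $b$, shows that for small $\varepsilon$

$$
\mu\ge c\,\varepsilon^{-3}.\tag{20}
$$

This is the order predicted by London's cell picture [18]. Inserting Eq. (20) in Eq. (17), we arrive at

$$
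n_0\le C\varepsilon^6|\ln\varepsilon|^7 .\tag{21}
$$

Enlarging $C$ extends this to all $\varepsilon\le1/2$, which completes the proof of Eq. (2).

The Kepler theorem alone already gives a fourth power. It implies $N-N_\varepsilon\le\sqrt2V(1+\varepsilon)^{-3}$, so $\overline{N_\varepsilon}\ge c\varepsilon$ for small $\varepsilon$. Equation (7) with $b=|\ln\varepsilon|$ then gives $\mu\ge c\varepsilon^{-2}/|\ln\varepsilon|$, and Eq. (17) gives $n_0\le C\varepsilon^4|\ln\varepsilon|^9$.

The same estimates control the anomalous average. With $\psi$ the field operator, put

$$
\eta(x)=\langle\psi(x)\rangle,\qquad \sigma_1(x,y)=\langle\psi(x)\psi(y)\rangle-\eta(x)\eta(y).
$$

By Eq. (5),

$$
|\langle\psi(x)\psi(y)\rangle|\le\sum_N\sqrt{(N+1)(N+2)}\int\Psi_{N+2}(x,y,X)\,\Psi_N(X)\,dX .
$$

Both $x$ and $y$ must lie in $\mathcal F(X)$. Integrate over $|x-y|\le R$ and apply the Cauchy-Schwarz inequality. If neither point is in a wide cube, the contribution is at most $C_R(\langle N_\delta\rangle\,\delta^4\langle N_{\rm open}\rangle)^{1/2}$. The other terms contribute at most $C_R(\langle N\rangle\langle N_{\rm wide}\rangle)^{1/2}$.

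In the same way, $(\int_Q|\eta|)^2\le C\langle|\mathcal F\cap Q|\rangle$. The term $\eta(x)\eta(y)$ therefore contributes at most $C_R(\delta^3+\mu^{-4})V+o(V)$. Equations (10), (15) and (20) now give, for small $\varepsilon$,

$$
\limsup_{L\to\infty}\frac1V\iint_{|x-y|\le R}|\sigma_1(x,y)|\,dx\,dy\le C_R\,\varepsilon^{9/2}|\ln\varepsilon|^{9/2}.\tag{22}
$$

Thus both averages vanish as $\gamma\to2^{1/6}$, where their mean-field values [7] are still positive.

## 5 Bose Gas with Penetrable Cores

To reach $\gamma\to\infty$, consider

$$
H=-\sum_j\Delta_j+\lambda U,\qquad U=\sum_{i<j}w_L(x_i-x_j),
$$

where $w_L$ is the periodization of a radial function $w\in C^2(\mathbb R^3)$. We assume that

$$
w>0,\qquad|\partial^\alpha w(x)|\le C(1+|x|)^{-\nu}\quad(|\alpha|\le2,\ \nu>3),
$$

and that, for all large $t=|x|$,

$$
w'(t)<0,\qquad tw''(t)\ge-w'(t).\tag{23}
$$

Examples are $e^{-t^2}$ and $(1+t^6)^{-1}$. The decay bounds also hold for $w_L$, with $|x|$ the distance on the torus.

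Fix $\rho_*>0$ and let $\rho=N/V\ge\rho_*$. In this section the constants depend only on $w$ and $\rho_*$, and $L$ exceeds such a constant. The ground state $\Psi$ is positive, unique and translation invariant. Its energy $E_N$ is the bottom of the spectrum even without the Bose symmetry. Probabilities refer to $\Psi^2$.

Let $X^r$ denote $X$ with $x_1$ replaced by $x_1+r$. The normalized density matrix and the condensate fraction are

$$
g(r)=\int\Psi(X^r)\Psi(X)\,dX,\qquad n_0=\frac1V\int_\Lambda g(r)\,dr .
$$

We shall prove

$$
g(r)\le C\exp\left(-cK\min\{|r|^2,1\}\right),\qquad K=\sqrt{\lambda/\rho},\tag{24}
$$

which gives Eq. (3) as $L\to\infty$. Since $g\le1$, we may assume that $K$ is large. The mechanism is that of a Franck-Condon factor: the surrounding atoms cannot be in mechanical equilibrium with both $x_1$ and $x_1+r$.

We use an estimate of Agmon type [19]. Suppose that $H-E_N\ge\kappa>0$ on all functions supported within distance $\zeta$ of a closed set $A\subset\Lambda^N$. Then

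$$
\Pr(A)\le\cosh^{-2}(\zeta\sqrt\kappa)\le4e^{-2\zeta\sqrt\kappa}.\tag{25}
$$

Indeed, take $f=\sinh[\sqrt\kappa\,(\zeta-{\rm dist}(X,A))_+]$. The eigenvalue equation gives $\kappa\langle f^2\rangle\le\langle|\nabla f|^2\rangle$. We have $|\nabla f|^2\le\kappa(1+f^2)$ outside $A$, and $\nabla f=0$ almost everywhere on $A$. Hence $\sinh^2(\zeta\sqrt\kappa)\Pr(A)\le1-\Pr(A)$.

Two bounds on the addition energy are needed:

$$
E_N-E_{N-1}\le C\lambda\rho,\qquad E_{N+1}-E_N\ge c_1\lambda\rho .\tag{26}
$$

For the first, add an atom in the constant orbital. For the second, averaging over the removal of one atom gives $NE_{N+1}\ge(N+1)E_N$. Also $U\ge cN\rho$, as is seen by counting pairs in cubes of bounded side and volume at least $2/\rho_*$.

We first exclude crowding. Let $l_j$ be the number of other atoms within distance 2 of $x_j$. By Eq. (26),

$$
H-E_N\ge\lambda\Big(\sum_{j\ge2}w_L(x_j-x_1)-C\rho\Big).
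$$

Taking the average gives $\langle l_1\rangle\le C\rho$. The number $n(z,R)$ of atoms in the ball $B(z,R)$ therefore satisfies

$$
\langle n(z,1)^2\rangle\le C\rho(1+\langle l_1\rangle)\le C\rho^2 .\tag{27}
$$

Within distance 1 of the event $l_1\ge t\rho$, the sum above is at least $ct\rho$. So Eq. (25) gives $\Pr(l_1\ge t\rho)\le4e^{-c\rho K\sqrt t}$ for $t$ above a constant $t_0$.

Put $\nu'=(\nu+3)/2$ and $\beta=(\nu'-3)/2$, and define

$$
\mathcal N_z=\sum_j(1+|x_j-z|)^{-\nu'} .
$$

If $l_j<t_0\rho(1+|x_j-z|)^\beta$ for every $j$, summation over unit cubes gives $\mathcal N_z\le M\rho$ with a constant $M$. By translation invariance and a union bound,

$$
\Pr(\mathcal N_z>M\rho)\le4\rho\int_{\mathbb R^3}e^{-c\rho K(1+|y|)^{\beta/2}}dy\le Ce^{-cK}.\tag{28}
$$

Next we exclude empty regions. Consider the event $\mathcal N_z\le M\rho$, $n(z,R)\le c_2\rho$. Within distance 1 of it, every $y\in B(z,1)$ satisfies

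$$
\sum_jw_L(x_j-y)\le C(c_2+MR^{\nu'-\nu})\rho\le c_1\rho/2 ,
$$

once the constants $c_2$ and $1/R$ are chosen small enough. Add an atom in a fixed smooth orbital supported in $B(z,1)$. The second bound (26) then shows that $H-E_N\ge c_1\lambda\rho/2-C$ on this neighbourhood. Hence

$$
\Pr\big(\mathcal N_z\le M\rho,\ n(z,R)\le c_2\rho\big)\le4e^{-cK}.\tag{29}
$$

We now show that the force on the atoms near $z$ is small. Choose smooth nonnegative functions with $\theta^2+\tilde\theta^2=1$, where $\theta=1$ on $B(z,R)$ and $\theta=0$ outside $B(z,R+1)$. For a unit vector $e$, put

$$
D=\sum_j\theta(x_j)^2\,e\cdot\nabla_jU .
$$

For each set $S$ of labels, let $\chi_S=\prod_{j\in S}\theta(x_j)\prod_{j\notin S}\tilde\theta(x_j)$. These functions satisfy

$$
\sum_S\chi_S^2=1,\qquad\sum_{S\ni j}\chi_S^2=\theta(x_j)^2,\qquad\sum_S|\nabla\chi_S|^2\le C\mathcal N_z .
$$

We work in the region $\mathcal N_z\le2^{\nu'}M\rho$, which contains the unit neighbourhood of $\{\mathcal N_z\le M\rho\}$. On the support of $\chi_S$, translate the atoms of $S$ by $-he$, with $0\le h\le1$. This preserves the kinetic energy. By Taylor's formula, it lowers $U$ by at least $h\sum_{j\in S}e\cdot\nabla_jU-Ch^2\rho^2$. The translated function has energy at least $E_N$, so the localization formula [17] gives

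$$
H-E_N\ge\lambda(hD-Ch^2\rho^2)-C\rho\tag{30}
$$

on functions supported in this region. Direct differentiation gives $|\nabla_iD|\le C\rho(1+|x_i-z|)^{-\nu}$ there, and hence $|\nabla D|\le C\rho^{3/2}$.

Let $0<\alpha\le1$ and $\alpha^2K\ge1$. Within distance $\zeta=c\alpha\rho^{-1/2}$ of the event $\mathcal N_z\le M\rho$, $D\ge\alpha\rho$, we have $D\ge\alpha\rho/2$. Take $h$ to be a small multiple of $\alpha/\rho$. Since $K$ is large, the right side of Eq. (30) is then at least $c\lambda\alpha^2$. Applying Eq. (25) for both signs of $e$, we obtain

$$
\Pr\big(\mathcal N_z\le M\rho,\ |D|\ge\alpha\rho\big)\le Ce^{-c\alpha^2K}.\tag{31}
$$

For $\alpha^2K<1$ this is trivial.

Finally, we compare $X$ with $X^r$. Take $r\ne0$ in the fundamental cube, put $e=r/|r|$, and let $z$ be within distance 1 of $x_1-\ell e$, where $\ell$ is a large constant. Neither $x_1$ nor $x_1+r$ lies in the support of $\theta$. Therefore

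$$
D(X)-D(X^r)=\sum_{j\ge2}\theta(x_j)^2\left[\partial_ew_L(y_j+r)-\partial_ew_L(y_j)\right],
$$

where $y_j=x_1-x_j\in B(\ell e,R+2)$ in each nonzero term. At every point $y=y_j+te$ with $t\ge0$, the angle $\vartheta$ between $y$ and $e$ is less than $\pi/6$. Condition (23) gives

$$
\partial_e^2w=w''\cos^2\vartheta+\frac{w'}{|y|}\sin^2\vartheta\ge\frac{|w'|}{|y|}\cos2\vartheta>0 .
$$

Also, $w_L-w=O(L^{-\nu})$ in $C^2$ on $[-3L/4,3L/4]^3$. Each bracket is thus at least $c_3\min\{|r|,1\}$, and we may take $c_2c_3\le1$.

Set $\alpha=\frac12c_2c_3\min\{|r|,1\}$, and let $\mathcal B_z$ be the union of the events in Eqs. (28), (29) and (31). If $X\notin\mathcal B_z$, then $D(X)-D(X^r)>2\alpha\rho$ and $|D(X)|<\alpha\rho$. Hence at least one of $X$ and $X^r$ belongs to $\mathcal B_z$.

We insert this alternative in the integral for $g(r)$ and average over the admissible $z$. The Cauchy-Schwarz inequality and permutation symmetry bound each of the two resulting terms by

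$$
\left[\frac CN\int_\Lambda\big\langle n(z',1)\,1_{\mathcal B_z}\big\rangle\,dz\right]^{1/2},
$$

with $z'=z+\ell e$ or $z'=z+\ell e+r$. By Eq. (27) and translation invariance, this is at most $C\Pr(\mathcal B_0)^{1/4}$. Equations (28), (29) and (31) complete the proof of Eq. (24).

Since $w>0$ everywhere, the scattering length diverges as $\lambda\to\infty$. Comparison with the potential $C\lambda t^{-\nu}$ and scaling give $a_s\le C\lambda^{1/(\nu-2)}$. At any fixed density, Eq. (3) therefore implies

$$
n_0\le C\exp\left(-c\,\gamma^{(\nu-2)/2}\right),\tag{32}
$$

with constants that now depend on the density. For a van der Waals tail, $\nu=6$, the bound is $Ce^{-c\gamma^2}$.

## 6 Conclusion

Upper bounds have been proved for the condensate in the exact ground state of strongly interacting Bose gases. For hard cores, the condensate fraction vanishes at close packing at least as fast as $\varepsilon^6$, and the averaged anomalous correlation at least as fast as $\varepsilon^{9/2}$, up to logarithms. For the penetrable potentials of Sec. 5, the condensate fraction is exponentially small in $\sqrt{\lambda/\rho}$. The mean-field law $n_0\propto\gamma^{-3}$ of Eq. (1) is therefore not the strong-coupling behaviour of either system.

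The bounds are one-sided, and the exponents are not claimed to be optimal. The constants have not been evaluated, so no numerical estimate for helium follows beyond $n_0\le\varepsilon$. Whether the condensate vanishes identically at some density below close packing, as expected for a perfect crystal [9], is not decided here.
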